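\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

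\begin{document}

\title[Spectra of randomly wiggled quantum waveguides]{Spectrum of randomly wiggled quantum waveguides at arbitrary disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet Laplacian on the randomly wiggled strip of Borisov and Veseli\'c. We remove the weak-disorder restriction from their bound on the lowest eigenvalue of a finite segment and obtain the optimal exponents. We then prove an initial length scale estimate at all energies outside a locally finite set, and deduce that the whole spectrum is almost surely pure point with exponentially decaying eigenfunctions. This holds for every coupling constant and every non-trivial bounded distribution, including Bernoulli distributions.
\end{abstract}

\section{Introduction}

Waves in a long disordered channel are expected to be localized at every frequency, however weak the disorder. For lattice strips this is a theorem, even for singular distributions \cite{GM,KLS,MS}, and so it is for continuum Anderson models on the line \cite{DSS}. These proofs use transfer matrices. A planar waveguide has infinitely many transversal modes, and its Cauchy problem is ill-posed, so no such matrices are at hand. Accordingly, localization at all energies on a continuum strip is regarded as a difficult problem, see the survey \cite{Bo}.

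The localization results for random waveguides that we know of concern the bottom of the spectrum. Kleespies and Stollmann \cite{KS} treated strips of random width, and Al Hajjar, Capoferri, Najar and T\"aufer \cite{ACNT} random Robin conditions. Both models depend monotonically on the random variables. Borisov and Veseli\'c \cite{BV} introduced the randomly wiggled strip, for which monotonicity fails. Their main theorem bounds the probability that a segment of $N$ cells has a low eigenvalue, provided that the coupling constant tends to zero like a power of $N$. It gives an initial length scale estimate, but not localization. This approach was extended to curved waveguides and to abstract perturbations in \cite{BV2,BGV}. For a class of abstract perturbations, Borisov, T\"aufer and Veseli\'c \cite{BTV} added a Wegner estimate. They obtained localization near the spectral minimum for weak disorder and regular distributions.

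In this paper we study the model of \cite{BV} without any of these restrictions. We first prove the sharp form of its main theorem. Our principal result is localization in the whole spectrum, for every coupling constant and every non-trivial bounded distribution.

The proof has a deterministic and a probabilistic part. In conformal coordinates an estimate of Thomas type holds uniformly in the configuration, as it does for periodic waveguides \cite{SS,Sh}. It singles out a finite-dimensional space of solutions. A related reduction for long-range lattice operators appears in \cite{LWYZ}. We obtain a symplectic cocycle with holonomies and establish a form of the twisting condition of Bonatti and Viana \cite{BoV}. This is done at energy zero, below the spectrum, where the problem is conformally invariant. There the cells can be viewed as elements of the semigroup of annuli, cf.\ \cite{Se}, and two different cells generate a large Lie algebra of vector fields. Analyticity carries the conclusion to all energies outside a discrete set. A minimal rank argument in the spirit of \cite{GM,AMS} then produces almost opaque segments. The probabilistic part uses them much as Schottky sets are used in \cite{Go}. The final passage from fixed energies to localization follows \cite{DK,ETV}.

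Section~\ref{s:model} defines the model and Section~\ref{s:results} states the results. In Section~\ref{s:proof} we derive them from deterministic statements, which are proved in Sections~\ref{s:eig}--\ref{s:trans}.

\section{Model}\label{s:model}

Let $l\geqslant1$, and let $g\in C^2(\RR)$ be a real function with support in $[0,l]$, $g\not\equiv0$ and $|g'|\leqslant1$. Let $(\omega_k)_{k\in\ZZ}$ be independent random variables with a common distribution $\mu$ on $[-1,1]$ which is not a point mass. For $\kappa>0$ put
\[
G(x_1,\omega):=\sum_{k\in\ZZ}\omega_k\,g(x_1-kl),\qquad
D_{\kappa,\omega}:=\{x\in\RR^2\mid 0<x_2-\kappa G(x_1,\omega)<\pi\}.
\]
The negative Dirichlet Laplacian on $D_{\kappa,\omega}$ is denoted by $\cH_{\kappa,\omega}$. The \emph{cell} $k$ is the part of the domain with $kl<x_1<(k+1)l$. We write $\chi_k$ for its indicator function and $\|u\|_k:=\|\chi_ku\|_{L_2}$.

We use two kinds of finite volume objects. As in \cite{BV}, $\lambda_{\kappa,\omega}(N)$ is the lowest eigenvalue of the segment formed by the cells $0,\dots,N-1$, with Neumann conditions at its two ends. For $R\geqslant2$ and an interval $\Lambda\subset\ZZ$, the operator $\cH^\Lambda$ arises from $\cH_{\kappa,\omega}$ by straightening all cells outside $\Lambda$ and adding the potential $2R$ on them. By Neumann bracketing, its spectrum below $R$ consists of at most $C|\Lambda|$ eigenvalues. The norm of a resolvent block is set equal to $\infty$ on the spectrum.

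The letters $c,C$ denote positive constants which may change from line to line.

\section{Low lying eigenvalues, the initial length scale estimate and localization}\label{s:results}

Theorem 3.1 of \cite{BV} bounds $\PP(\lambda_{\kappa,\omega}(N)-1\leqslant N^{-1/2})$ by $N^{1-1/\gamma}e^{-cN^{1/\gamma}}$, for $\gamma>34$ and $CN^{1/\gamma-1/4}\leqslant\kappa\leqslant cN^{-15/(2\gamma)}$. We improve it as follows.

\begin{theorem}\label{th:low}
For every $\kappa_0>0$ there is $c=c(g,l,\mu,\kappa_0)>0$ such that for $0<\kappa\leqslant\kappa_0$, $N\in\NN$ and $N^{-2}\leqslant\e\leqslant c\kappa^2$,
\[
\PP\big(\lambda_{\kappa,\omega}(N)-1\leqslant\e\big)\leqslant Ne^{-c/\sqrt\e}.
\]
\end{theorem}

For $\e=N^{-1/2}$ the bound is $Ne^{-cN^{1/4}}$, and it holds for $CN^{-1/4}\leqslant\kappa\leqslant\kappa_0$. Both exponents are optimal. Indeed, $\lambda_{\kappa,\omega}(N)-1\leqslant\kappa^2$ always holds, by Theorem~\ref{th:det} below. If $\mu(\{0\})>0$, then a run of $C/\sqrt\e$ straight cells shows that the probability is at least $e^{-C'/\sqrt\e}$.

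The next theorem is an initial length scale estimate which is not tied to the bottom of the spectrum.

\begin{theorem}\label{th:green}
Let $\kappa>0$ and $R\geqslant2$. There is a finite set $\cE_R$ with the following property. For every compact interval $I\subset[0,R-1]\setminus\cE_R$ there are $\alpha,\gamma\in(0,1]$ and $C$ such that
\[
\PP\Big(\|\chi_j(\cH^\Lambda-E)^{-1}\chi_k\|>\e^{-1}e^{-\gamma|j-k|}\Big)\leqslant C\e^\alpha
\]
for all $E\in I$, all finite intervals $\Lambda\subset\ZZ$, all $j,k\in\Lambda$ and $e^{-\gamma|\Lambda|}\leqslant\e\leqslant1$.
\end{theorem}

\begin{theorem}\label{th:loc}
Let $\kappa>0$. Almost surely $\cH_{\kappa,\omega}$ has pure point spectrum, and for each of its eigenfunctions $u$ the norms $\|u\|_k$ decay exponentially in $|k|$. Moreover, there is a locally finite set $\cE\subset[0,\infty)$ such that for every compact interval $I\subset[0,\infty)\setminus\cE$,
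\[
\EE\Big\{\sup_{t\in\RR}\|\chi_je^{-it\cH_{\kappa,\omega}}1_I(\cH_{\kappa,\omega})\chi_k\|\Big\}\leqslant Ce^{-c|j-k|},\qquad j,k\in\ZZ .
\]
\end{theorem}

\begin{remark}
We do not decide whether $\cE$ is empty. Critical energies do occur in continuum Bernoulli models on the line \cite{DSS}. Our proof uses that the disorder is geometric, and it does not settle the problem posed in \cite{Bo} for random potentials on a straight strip.
\end{remark}

\section{Proof of Theorems \ref{th:low}, \ref{th:green} and \ref{th:loc}}\label{s:proof}

Theorem~\ref{th:low} is a consequence of the following bound. It replaces the lower bound $c\kappa^2m/N^2$, which was proved in \cite{BV} under the condition $\kappa\sqrt{Nm}\leqslant cN^{-7}$.

\begin{theorem}\label{th:det}
Put $m:=N^{-1}\sum_{k=0}^{N-1}\omega_k^2$. There is $c_1=c_1(g,l,\kappa_0)\in(0,1]$ such that for $0<\kappa\leqslant\kappa_0$ and $\omega\in[-1,1]^\ZZ$,
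\[
c_1\min\{N^{-2},\kappa^2m\}\leqslant\lambda_{\kappa,\omega}(N)-1\leqslant\kappa^2m .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:low}]
Let $n:=\lfloor\frac13\sqrt{c_1/\e}\rfloor$. If $c$ is small, then $1\leqslant n\leqslant N$ and $\e<c_1\kappa^2\EE\{\omega_0^2\}/2$. Cut the segment by Neumann conditions into pieces of between $n$ and $2n$ cells. If $\lambda_{\kappa,\omega}(N)-1\leqslant\e$, the same holds for one of the pieces. By Theorem~\ref{th:det} the mean of $\omega_k^2$ over that piece is below $\EE\{\omega_0^2\}/2$. By Hoeffding's inequality this has probability at most $e^{-c'n}$ for each piece.
\end{proof}

From now on $\kappa$ and $R$ are fixed. The set of \emph{letters} is the compact space $[-\kappa,\kappa]\cup\{*\}$, where $*$ is an isolated point. A letter $t$ stands for a cell with profile $tg$, and $*$ for a straight cell with potential $2R$. A two-sided sequence $\nu$ of letters defines a domain $D_\nu$, a potential $V_\nu$ and an operator $H_\nu=-\Delta+V_\nu$. A \emph{solution} is a local weak solution of $(H_\nu-E)u=0$ which vanishes on $\p D_\nu$. We write $\nu=(\xi,\eta)$, with the \emph{past} $\xi=(\nu_k)_{k<0}$ and the \emph{future} $\eta=(\nu_k)_{k\geqslant0}$.

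A \emph{random word} has independent letters distributed like $\kappa\omega_0$. We fix two points $a\ne b$ in the support of this distribution. A finite word $w$, of length $|w|$, is regarded as a past or a future by completing it with $a$'s.

\begin{proposition}\label{p:red}
There is $J\in\NN$ such that for $|E|<R$ one has $2J$-dimensional spaces $\cC(\nu)$ of solutions, isomorphisms $P_\pm\colon\cC(\nu)\to\CC^{2J}$, and symplectic matrices $A(w)$, $\Theta(\xi,\eta)$ with the following properties.
\begin{enumerate}
\item[(i)] $\cC(\nu)$ contains all square integrable solutions, and $|P_\pm u|\asymp\|u\|_0$ uniformly in $\nu$ and $|E|\leqslant R-1$.
\item[(ii)] $A$ and $\Theta$ are holomorphic in $E$, real for real $E$, and jointly continuous in $E$ and the letters (in the product topology). If $\xi$ or $\eta$ consists of $a$'s only, then $\Theta(\xi,\eta)=\mathrm I$.
\item[(iii)] If $u\in\cC(\xi,w\eta)$, then $u^w:=u(x_1+|w|l,x_2)\in\cC(\xi w,\eta)$ and
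\[
P_+u=\Theta(\xi,w\eta)P_-u,\quad P_-u^w=A(w)\Theta(\xi,w)P_-u,\quad P_+u^w=\Theta(w,\eta)A(w)P_+u .
\]
\end{enumerate}
\end{proposition}

It follows that
\begin{equation}\label{e:mult}
A(ww')=A(w')\Theta(w,w')A(w),\qquad\|A(w)^{\pm1}\|\leqslant C^{|w|}.
\end{equation}
By compactness, $\Theta(\xi,\eta)$ is uniformly close to $\mathrm I$ if $\xi$ ends, or $\eta$ begins, with a long run of $a$'s.

Let $E$ be real. A \emph{left state} is a pair $\sy=(\xi,L)$ and a \emph{right state} is a pair $\sx=(\eta,L')$, where $L,L'\subset\RR^{2J}$ are Lagrangian subspaces. They describe the subspaces $P_-^{-1}L$ and $P_+^{-1}L'$ of $\cC(\xi,\eta)$. States form compact spaces, and by (iii) words act on them:
\[
\sy w:=\big(\xi w,\,A(w)\Theta(\xi,w)L\big),\qquad w\sx:=\big(w\eta,\,(\Theta(w,\eta)A(w))^{-1}L'\big).
\]
Let $\delta(L,L')$ be the sine of the smallest angle between $L$ and $L'$, and put $\delta(\sy,\sx):=\delta(\Theta(\xi,\eta)L,L')$. Let $\beta(w,\sx)$ be the norm of $\Theta(w,\eta)A(w)$ restricted to the subspace of $w\sx$. By (iii),
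\begin{equation}\label{e:move}
\begin{gathered}
C^{-|w|}\delta(\sy,w\sx)\leqslant\delta(\sy w,\sx)\leqslant C^{|w|}\delta(\sy,w\sx),\\
\beta(ww',\sx)\leqslant\beta(w,w'\sx)\beta(w',\sx),\qquad\beta(w,\sx)\leqslant C^{|w|}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:G}
For $E\in[0,R-1]$ there are states $\sy_*,\sx_*$ with the following property. Let $j\geqslant k$ lie in $\Lambda$, and write the word in $\Lambda$ as $w_1w_2w_3$, where $w_2$ occupies the cells $k,\dots,j-1$. Then
\[
\|\chi_j(\cH^\Lambda-E)^{-1}\chi_k\|\leqslant Ce^{-c(j-k)}+C\,\frac{\beta(w_2,w_3\sx_*)}{\delta(\sy_*w_1,w_2w_3\sx_*)} .
\]
\end{lemma}

The main deterministic input is the next theorem. Put $K:=J(J+1)$.

\begin{theorem}\label{th:trans}
There are a finite set $\cE_R$ and words $w_1,\dots,w_{4K}$ of equal length in the letters $a,b$ such that the following holds for $E\in[0,R-1]\setminus\cE_R$.
\begin{enumerate}
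\item[(a)] For any Lagrangian subspaces $L,L'\subset\CC^{2J}$ we have $A(w_i)L\cap L'\neq0$ for at most $K$ indices $i$.
\item[(b)] There are real Lagrangian subspaces $\mathcal N,\mathcal U$ and words $p_n$ in $a,b$, beginning and ending with $a^n$, such that the graph of $A(p_n)$ converges to $\mathcal N\times\mathcal U$.
\end{enumerate}
\end{theorem}

Let $\varsigma(w)\geqslant1$ be the $J$-th largest singular value of $A(w)$. By (b), $\varsigma(p_n)\to\infty$. Also, $A(p_n)L\to\mathcal U$ uniformly in the Lagrangian subspaces $L$ with $\delta(L,\mathcal N)$ bounded below.

Fix $E_0\in[0,R-1]\setminus\cE_R$. The next two lemmas hold uniformly in all states and in all real $E$ near $E_0$.

\begin{lemma}\label{l:angle}
There is $C_1>1$ such that for a random word $w$ of length $m$,
\[
\PP\big(\min\{\delta(\sy,w\sx),\delta(\sy w,\sx)\}<C_1^{-m}\big)\leqslant Ce^{-cm}.
\]
\end{lemma}

\begin{proof}
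Let first $E=E_0$. By (a) and compactness there is $c_0>0$ such that, for every real Lagrangian $L$, each of the inequalities $\delta(A(w_i)L,\mathcal N)>c_0$ and $\delta(A(w_i)\mathcal U,L)>c_0$ fails for at most $K$ indices. Put
\[
S_{ij}:=a^nw_ip_nw_ja^n .
\]
Let $L$ and $L'$ be the subspaces of $\sy a^n$ and $a^n\sx$. Call $i$ \emph{good for $\sy$} if $\delta(A(w_i)L,\mathcal N)>c_0$, and $j$ \emph{good for $\sx$} if $\delta(A(w_j)\mathcal U,L')>c_0$. We have
\[
\delta(\sy a^nw_ip_nw_j,a^n\sx)=\delta\big(\Theta_4A(w_j)\Theta_3A(p_n)\Theta_2A(w_i)\Theta_1L,\;L'\big).
\]
Each $\Theta_r$ belongs to a cut adjacent to a run $a^n$, so it tends to $\mathrm I$ uniformly as $n\to\infty$. For a large $n$, which we now fix, the right hand side therefore exceeds $c_0/2$ whenever $i$ and $j$ are good. By \eqref{e:move} and uniform continuity, there are $c_2>0$ and neighbourhoods $O_{ij}$ of $S_{ij}$ such that
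\begin{equation}\label{e:good}
\delta(\sy S,\sx)\geqslant c_2\quad\text{if $S\in O_{ij}$, $i$ is good for $\sy$ and $j$ is good for $\sx$.}
\end{equation}
This persists for $E$ near $E_0$, with goodness still defined at $E_0$.

Split $w$ into blocks of length $|S_{ij}|$ and a remainder. Each $O_{ij}$ has positive probability, so the blocks can be sampled independently as follows. With a probability $p_0>0$ a block is \emph{marked}. In that case $i$ and $j$ are chosen independently and uniformly, and the block is a random word conditioned to lie in $O_{ij}$. Otherwise it has a suitable residual distribution.

Up to probability $Ce^{-cm}$ there are at least $cm$ marked blocks. Condition on their positions. For a marked block $S$ write $w=w'Sw''$. Given $w'$, its index $i$ is good for $\sy w'$ with probability at least $3/4$. By Azuma's inequality this happens for more than half of the marked blocks, up to probability $Ce^{-cm}$. Revealing the blocks from right to left, we find in the same way that $j$ is good for $w''\sx$ for more than half of them. So one block has both properties. Now apply \eqref{e:good} to this block and move the cut by \eqref{e:move}.
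\end{proof}

\begin{lemma}\label{l:contr}
There is $\alpha>0$ such that $\EE\{\beta(w,\sx)^\alpha\}\leqslant Ce^{-c|w|}$ for random words $w$.
\end{lemma}

\begin{proof}
By \eqref{e:move} and continuity in $E$, it suffices to find $\alpha$ and one length for which $\sup_\sx\EE\{\beta(w,\sx)^\alpha\}<1$ at $E=E_0$.

Let $w'$ be any word. The singular value decomposition of the symplectic matrix $A(w')$ gives a Lagrangian subspace $L$ with $|A(w')^{-1}v|\geqslant\varsigma(w')\dist(v,L)$ for all $v$. For the left state $\sy=(w',L)$ this implies $\beta(w',\sx)\leqslant C/(\varsigma(w')\delta(\sy,\sx))$. By \eqref{e:move} and Lemma~\ref{l:angle}, a random word $w$ of length $m$ satisfies
\begin{equation}\label{e:tail}
\PP\big(\beta(w'w,\sx)>C_2^m/\varsigma(w')\big)\leqslant Ce^{-cm},
\end{equation}
uniformly in $w'$ and $\sx$. For shorter words $\beta\leqslant C_2^m$ holds deterministically. Hence $\PP(\beta(w,\sx)>C_2^m)\leqslant Ce^{-cm}$ for all $m$ and all lengths of $w$. So $\EE\{\beta(w,\sx)^{2\alpha}\}$ is uniformly bounded for some $\alpha>0$. It remains to show that $\beta(w,\sx)\to0$ in probability as $|w|\to\infty$, uniformly in $\sx$.

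Fix $m$. Choose $p_n$ and a neighbourhood $O$ of it on which $\varsigma\geqslant C_2^{4m}$. Divide $w$ alternately into gaps of length $m$ and slots of length $|p_n|$. With probability tending to one, some slot which is followed by at least $2m$ letters carries a word $p\in O$. Condition on the first such slot, and on the contents of the slots up to it. Then $w=w'pw''w'''$ with $|w''|=m$. The word $w''$ and the last $m$ letters of $w'$ and of $w'''$ are still independent random words. Three applications of \eqref{e:tail} give
\[
\beta(w,\sx)\leqslant\beta(w',pw''w'''\sx)\,\beta(pw'',w'''\sx)\,\beta(w''',\sx)\leqslant C_2^{-m},
\]
up to probability $3Ce^{-cm}$. As $m$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:green}]
By compactness we may work near one energy $E_0$. By symmetry we may take $j\geqslant k$, and we may assume that $\e$ is small. One of the words $w_1$ and $w_2w_3$ in Lemma~\ref{l:G} has at least $|\Lambda|/2$ letters. Apply Lemma~\ref{l:angle} to the $m=\lfloor|\log\e|/(3\log C_1)\rfloor$ letters next to the cut on that side. This is possible if $\gamma$ is small. It shows that the denominator in Lemma~\ref{l:G} is at least $\e^{1/3}$, up to probability $C\e^c$. By Lemma~\ref{l:contr} and Markov's inequality, the numerator is at most $\e^{-1/3}e^{-\gamma(j-k)}$, up to probability $C\e^c$.
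\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loc}]
Put $\cE:=\bigcup_{m\geqslant0}(\cE_{m+2}\cap[m,m+1])$, and write $\cH=\cH_{\kappa,\omega}$. It suffices to consider an interval $I$ of positive length as in Theorem~\ref{th:green}, and then the points of $\cE$.

We first note a Wegner estimate. Let $\chi_\Lambda=\sum_{k\in\Lambda}\chi_k$. Since $\cH^\Lambda+2R\chi_\Lambda\geqslant2R$, two applications of the resolvent identity give $\|(\cH^\Lambda-E)^{-1}\|\leqslant C+C\|\chi_\Lambda(\cH^\Lambda-E)^{-1}\chi_\Lambda\|$. So Theorem~\ref{th:green} yields
\begin{equation}\label{e:weg}
\PP\big(\dist(E,\sigma(\cH^\Lambda))\leqslant2\e\big)\leqslant C|\Lambda|^3\e^\alpha,\qquad E\in I,\quad\e\geqslant e^{-\gamma|\Lambda|}.
\end{equation}

Let $n$ be large, $\e:=e^{-\alpha\gamma n/16}$, $\Lambda_k:=\{k-n,\dots,k+n\}$, and
\[
F_k(E):=\sum_{j=k\pm n}\|\chi_k(\cH^{\Lambda_k}-E)^{-1}\chi_j\|.
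\]
Theorem~\ref{th:green} gives $\PP(F_k(E)>\e/2)\leqslant C\e^8$. By Fubini's theorem, the set $\{E\in I\mid F_k(E)>\e/2\}$ has measure less than $\e^4$, up to probability $C\e^4$. In that case every $E\in I$ is within $\e^4$ of an energy at which $F_k\leqslant\e/2$. By the resolvent identity, $F_k(E)\leqslant\e$ for all $E\in I$ with $\dist(E,\sigma(\cH^{\Lambda_k}))>\e$.

If $|j-k|>2n$, the operators $\cH^{\Lambda_j}$ and $\cH^{\Lambda_k}$ are independent. Apply \eqref{e:weg} for the first one at the points of $I$ nearest to the $O(n)$ eigenvalues of the second. We obtain
\begin{equation}\label{e:two}
\PP\big(\exists E\in I\colon\ F_j(E)>\e\text{ and }F_k(E)>\e\big)\leqslant Ce^{-cn}.
\end{equation}
On the other hand, a cut-off in the cells $k\pm n$ and Caccioppoli's inequality show that a solution $u$ with $F_k(E)\leqslant\e$ satisfies
\begin{equation}\label{e:edi}
\|u\|_k\leqslant C\e(\|u\|_{k-n}+\|u\|_{k+n}).
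\end{equation}

Comparison with the free heat kernel gives $\tr\chi_k1_I(\cH)\chi_k\leqslant C$. Therefore spectrally almost every $E\in I$ admits a non-zero solution $u$ with polynomially bounded $\|u\|_k$, see \cite{BS}. By unique continuation $\|u\|_0>0$. Apply \eqref{e:two} with $k=0$ and $n=\lfloor(|j|-1)/2\rfloor$. By the Borel--Cantelli lemma, almost surely the event in \eqref{e:two} fails for all large $|j|$. By \eqref{e:edi}, $F_0(E)\leqslant\e$ is impossible for large $n$. Hence $F_j(E)\leqslant\e$, and $\|u\|_j$ decays exponentially. Thus the spectrum in $I$ is pure point, with exponentially decaying eigenfunctions.

Let $(u_i)$ be an orthonormal eigenbasis of the range of $1_I(\cH)$. The supremum in the theorem is at most $\sum_i\|u_i\|_j\|u_i\|_k$, and $\sum_i\|u_i\|_k^2\leqslant C$ for every $k$. So the supremum is always bounded. By \eqref{e:edi} and the Cauchy--Schwarz inequality, it is at most $C\e$ outside the event in \eqref{e:two}. Taking $n=\lfloor(|j-k|-1)/2\rfloor$ proves the dynamical bound.

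Finally, the countable set $\cE$ carries no continuous spectrum. For a fixed $E$, the number $\EE\{\tr1_{\{E\}}(\cH)\}=\sum_k\EE\{\tr\chi_k1_{\{E\}}(\cH)\chi_k\}$ is $0$ or $\infty$ by stationarity. It is finite by Proposition~\ref{p:red}(i). So almost surely $\cE$ contains no eigenvalue.
\end{proof}

\section{Deterministic eigenvalue bounds}\label{s:eig}

We prove Theorem~\ref{th:det} by comparison with a one-dimensional operator, as was done for twisted waveguides in \cite{KKR}. After the substitution $x_2\mapsto x_2-\kappa G$, the quadratic form is $\|W\|^2+\|\p_2u\|^2$ on a rectangle, where $W:=\p_1u-\kappa G'\p_2u$. Let $e_j:=\sqrt{2/\pi}\sin jx_2$. The test function $e_1$ gives the upper bound.

For the lower bound let $u$ be real, and write $u=\phi(x_1)e_1+v$ with $v(x_1,\cdot)\perp e_1$. Consider one cell, with letter $t$. On it,
\[
\mathcal D:=\|W\|^2+\|\p_2u\|^2-\|u\|^2\geqslant\|W\|^2+\tfrac34\|\p_2v\|^2 .
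\]
Taking scalar products in $x_2$, we find
\[
\langle W,e_1\rangle=\phi'-tg'\langle\p_2v,e_1\rangle,\qquad
\langle W,e_2\rangle=\langle v,e_2\rangle'-tg'\Big(\frac8{3\pi}\phi+\langle\p_2v,e_2\rangle\Big).
\]
The first identity gives $\|\phi'\|^2\leqslant C\mathcal D$. Multiply the second one by $g'$, integrate over the cell, and integrate the term $\langle v,e_2\rangle'$ by parts. This gives $t^2(\int g'^2\phi)^2\leqslant C\mathcal D$. By Poincar\'e's inequality,
\[
\|\phi'\|^2+t^2\|\phi\|^2+\|v\|^2\leqslant C\mathcal D .
\]
On the whole segment, $\phi$ differs from its mean by at most $\sqrt{Nl}\,\|\phi'\|$. Hence, if $m>0$,
\[
\|\phi\|^2\leqslant\frac2{\kappa^2m}\sum_k(\kappa\omega_k)^2\|\phi\|_k^2+3(Nl)^2\|\phi'\|^2 .
\]
Summing the cell estimate over $k$ completes the proof. \qed

\section{Deterministic reduction to transfer matrices}\label{s:red}

In this section we prove Proposition~\ref{p:red} and Lemma~\ref{l:G}.

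Let $f_\nu=s+i\theta$ be the conformal map of $D_\nu$ onto $\RR\times(0,\pi)$ which preserves the two ends and the origin. The domains satisfy uniform interior and exterior ball conditions. So Harnack's inequality and the usual barriers give $\sin\theta\asymp\dist(x,\p D_\nu)$, and Koebe's theorem gives
\begin{equation}\label{e:conf}
|f_\nu'|\asymp1\quad\text{uniformly in $x$ and $\nu$.}
\end{equation}
In particular, $s$ oscillates by $O(1)$ on each cell, and it increases by at least $c(j-k)-C$ from cell $k$ to cell $j>k$. By normal families, $f_\nu$ depends continuously on $\nu$, locally uniformly in $x$.

Suppose that $\nu$ and $\nu'$ have the same future. Then $\theta_\nu-\theta_{\nu'}$ is bounded and harmonic for $x_1>0$ and vanishes on the lateral boundary. It therefore decays exponentially, and so does its gradient along the middle curve. Hence $s_\nu-s_{\nu'}$ is uniformly bounded for $x_1>0$. The same applies to a common past.

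In the coordinates $(s,\theta)$ the equation reads $-\Delta u=qu$, with $q=|f_\nu'|^{-2}(E-V_\nu)$. We have $|q|\leqslant q_0$ for all $\nu$ and $|E|<R$. Fix an integer $J\geqslant\max\{2R,8q_0\}$, and put
\[
\tau:=J+\tfrac12,\qquad\cX_\pm:=e^{\mp\tau s}L_2,\qquad\cX:=e^{\tau|s|}L_2 .
\]
On $\cX_\pm$ the negative Dirichlet Laplacian is the Fourier multiplier $(\zeta\pm i\tau)^2+j^2$, $\zeta\in\RR$, $j\in\NN$. Its modulus is at least $(\tau+j)|\tau-j|\geqslant\tau/2$. So it has an inverse $\mathcal K_\pm$ of norm at most $2/\tau$. By a Neumann series, $H_\nu-E$ has a bounded inverse $\cR_\pm$ on $\cX_\pm$, and $\cX_\pm$ contains no non-zero solution. If $h$ is supported in cell $k$, then
\begin{equation}\label{e:R}
\|\cR_\pm h\|_j\leqslant Ce^{-c|j-k|}\|h\|\qquad\text{for }\pm(j-k)\geqslant0 .
\end{equation}

Let $\cC(\nu)$ be the space of solutions in $\cX$. The operator $\mathcal K:=\mathcal K_+1_{s<0}+\mathcal K_-1_{s>0}$ is a right inverse of $-\Delta$ on $\cX$, and $\|\mathcal Kq\|\leqslant1/2$. A function $u\in\cX$ is a solution if and only if $u-\mathcal Kqu$ is harmonic and vanishes on the boundary. Hence
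\[
(\mathrm I-\mathcal Kq)^{-1}e^{js}\sin j\theta,\qquad0<|j|\leqslant J,
\]
is a basis of $\cC(\nu)$. It is holomorphic in $E$ and real for real $E$.

The Wronskian $[u,v]:=\int(u\p_1v-v\p_1u)\,dx_2$ of two solutions does not depend on $x_1$. It vanishes if $v\in\cX$ and $u$ belongs to $\cX_+$ on a right half of the strip, because it is then summable over the cells. The same holds for $\cX_-$ and a left half. For $u\in\cC(\nu)$ and compactly supported $h$, Green's formula thus gives $[u,(\cR_+-\cR_-)h]=\int uh$. So the Wronskian is a symplectic form on $\cC(\nu)$.

Suppose that $\nu$ and $\nu'$ agree on a right half-line. For $u\in\cC(\nu)$ there is a unique $u'\in\cC(\nu')$ such that $u'-u$ belongs to $\cX_+$ near $+\infty$. Uniqueness holds because $\cX_+$ contains no solution. For existence take
\[
u':=\varphi u-\cR'_+(H_\nu-E)(\varphi u),
\]
where $\cR'_+$ belongs to $\nu'$, and the cut-off $\varphi(x_1)$ rises from $0$ to $1$ inside the common part. We call $u\mapsto u'$ the \emph{right holonomy}. It preserves the Wronskian. By uniqueness, right holonomies are compatible with composition and with shifts. Left holonomies are defined in the same way, using $\cX_-$.

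All these objects are holomorphic in $E$ and jointly continuous in $E$ and the sequences. Indeed, along a convergent sequence of parameters $q$ converges boundedly almost everywhere, so the Neumann series converge strongly. Local elliptic regularity then takes care of the derivatives.

Let $\ba$ be the constant sequence of $a$'s, and let $\Omega(E)$ be the matrix of the Wronskian in the above basis of $\cC(\ba)$. Changing the basis by the solution of $B'=-\frac12\Omega^{-1}\Omega'B$, $B(0)=\mathrm I$, makes this matrix independent of $E$. After a rescaling of the basis vectors we have identified $\cC(\ba)$ with the standard symplectic space $\CC^{2J}$. Now define
\[
P_-\colon\cC(\xi,\eta)\to\cC(\xi,\ba)\to\cC(\ba),\qquad P_+\colon\cC(\xi,\eta)\to\cC(\ba,\eta)\to\cC(\ba),
\]
where each arrow is the appropriate holonomy, and put $\Theta:=P_+P_-^{-1}$. If $\xi$ or $\eta$ consists of $a$'s, then $P_+=P_-$. Define $A(w)$ by $A(w)P_-u=P_+u^w$ for $u\in\cC(\ba,w\ba)$.

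Property (ii) is now clear. By unique continuation $\|\cdot\|_0$ is a norm on $\cC(\nu)$, so (i) follows by compactness. For the last identity in (iii), note that a right holonomy changes neither $P_+u$ nor $P_+u^w$. We may thus assume that $\xi$ consists of $a$'s. Then $P_+u=P_-u$, and a left holonomy shows that $P_-u^w=A(w)P_-u$. Applying $\Theta(w,\eta)$ gives the identity. The middle identity is symmetric to it. This proves Proposition~\ref{p:red}.

We turn to Lemma~\ref{l:G}. For the constant sequence of $*$'s, the space $\cC$ is spanned by $e^{\pm\sqrt{j^2+2R-E}\,x_1}\sin jx_2$, $1\leqslant j\leqslant J$. Those elements which are square integrable at $+\infty$ form a Lagrangian subspace. This property is preserved by right holonomies, so it defines a right state $\sx_*$. The state $\sy_*$ is defined likewise at $-\infty$.

Let $H_\nu=\cH^\Lambda$, and let $L_\pm\subset\cC(\nu)$ consist of the elements which are square integrable at $\pm\infty$. Suppose that the denominator $\delta$ in the lemma is positive. Then $\cC(\nu)=L_-\oplus L_+$, so $E$ is in the resolvent set. For $h$ supported in cell $k$, write $(\cR_+-\cR_-)h=v_--v_+$ with $v_\pm\in L_\pm$. By \eqref{e:R} and (i), $\|v_+\|_k\leqslant C\|h\|/\delta$. The function $\cR_+h+v_+=\cR_-h+v_-$ is square integrable, so it equals $(\cH^\Lambda-E)^{-1}h$. Finally, $\|v_+\|_j\leqslant C\beta(w_2,w_3\sx_*)\|v_+\|_k$, and \eqref{e:R} bounds $\|\cR_+h\|_j$. \qed

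\section{Deterministic transversality}\label{s:trans}

It remains to prove Theorem~\ref{th:trans}. All words in this section are formed from $a$ and $b$. The key step is the following statement at energy zero.

\begin{proposition}\label{p:zero}
Let $E=0$, and let $(L_i,L_i')$ be finitely many pairs of Lagrangian subspaces of $\CC^{2J}$. Then there is a word $w$ such that $A(w)L_i\cap L_i'=0$ for all $i$.
\end{proposition}

We first interpret $A(w)$ geometrically. A \emph{marked sphere} $\Sigma$ is a compact Riemann surface of genus zero with two points $e_\pm$ and local coordinates $z_\pm$ vanishing at them. Consider meromorphic functions $F$ on $\Sigma$, modulo constants, whose only poles are at $e_\pm$ and have order at most $J$. Let $T_-F$ be the vector of the coefficients of $z_-^{j}$ at $e_-$, and $T_+F$ that of the coefficients of $z_+^{-j}$ at $e_+$, for $0<|j|\leqslant J$. Both maps are isomorphisms. We identify the coefficient vector $(c_j)$ with $\sum c_je^{js}\sin j\theta\in\cC(\ba)$, and put $A(\Sigma):=T_+T_-^{-1}$. The residue of $F\,d\widetilde F$ at $e_\pm$ is a constant multiple of $[T_\pm F,T_\pm\widetilde F]$.

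Let $\nu=(\ba,w\ba)$. The Schottky double of $D_\nu$, with its two ends filled in, is a sphere with the global coordinate $e^{f_\nu}$. We mark it by $z_-=e^{f_\ba}$ and $z_+=e^{-f_\ba(\cdot-|w|l)}$. At $E=0$ the space $\cC(\nu)$ consists of the odd parts, under the reflection of the double, of the above functions $F$. The holonomies to $\cC(\ba)$ truncate their Laurent expansions. So the matrix of this sphere is $A(w)$.

Put $z:=e^{f_\ba}$ and $\mathbb A:=\{e^{-3}<|z|<e^3\}$. For large $M$, the annulus $\mathbb A$ lies over $|x_1|<Ml$. It is then a \emph{collar} in the double around every junction of two runs $a^M$. Put $\hat b:=a^Mba^M$. Let $f_{\hat b}$ be the conformal map for the periodic repetition of $\hat b$, with a junction at the origin, and put $Z:=e^{f_{\hat b}}$. We write $f_a=f_\ba$. By continuity of $f_\nu$, we can fix $M$ so large that $Z/z$ is close to $1$ on $\mathbb A$. A shift by one period adds a constant $m_a>0$ to $f_a$, and a constant $m_{\hat b}>0$ to $f_{\hat b}$. The vector fields $X_a:=z\p_z$ and $X_{\hat b}:=Z\p_Z$ are holomorphic on $\mathbb A$. Let $\phi_a^t$ and $\phi_{\hat b}^t$ be their local flows for complex time $t$, and let $\mathfrak g$ be the complex Lie algebra they generate.

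\begin{lemma}\label{l:lie}
The closure $\overline{\mathfrak g}$ of $\mathfrak g$ under locally uniform convergence on $\mathbb A$ contains $\ell_n:=z^{n+1}\p_z$ for all even $n$.
\end{lemma}

\begin{proof}
Write $X_{\hat b}=\sum y_n\ell_n$ and $y(z):=\sum y_nz^n$. Then $y(e^\zeta)=1/\Phi'(\zeta)$, where $\Phi:=f_{\hat b}\circ f_a^{-1}$. We claim that the set $\mathcal M:=\{n\mid y_n\neq0\}$ is unbounded above and below, and that its greatest common divisor $d$ is at most $2$.

Let $x^*:=Ml+\inf\supp g$. The lower boundaries of the two periodic domains first separate at $(x^*,0)$, when one moves to the right from the origin. Let $s^*$ be the image of this point under $f_a$. By reflection, $\Phi$ is holomorphic near $[0,s^*)$, and $\Phi'\asymp1$ there by \eqref{e:conf}.

The function $\Phi$ cannot be continued holomorphically along this interval to $s^*$. Otherwise $\Phi'(s^*)>0$, so that near $s^*$ the value $\Phi(\zeta)$ is real exactly when $\zeta$ is. Moreover, $f_{\hat b}=\Phi\circ f_a$ would hold near $(x^*,0)$ on the closed region above both lower boundaries. But since $a\ne b$, there are points arbitrarily close to $(x^*,0)$ which lie on the boundary of one domain and inside the other. At such a point exactly one of $f_a,f_{\hat b}$ is real, a contradiction.

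If $\mathcal M$ were bounded above, $y$ would be holomorphic for $|z|>1$. Then $\Phi'=1/y(e^\zeta)$, being bounded on $[0,s^*)$, would extend to $s^*$. So $\mathcal M$ is unbounded above. Moving to the left shows that it is unbounded below.

Suppose that $d\geqslant3$. Then $\Phi(\zeta+2\pi i/d)=\Phi(\zeta)+2\pi i/d$ for $|\operatorname{Re}\zeta|<3$. The curve $f_a^{-1}(s+2\pi i/d)$, $s\geqslant0$, lies inside the first domain. By real analyticity, $\operatorname{Im}f_{\hat b}=2\pi/d$ along it for as long as it stays in the second domain. So it never reaches the boundary of the latter, where $\operatorname{Im}f_{\hat b}\in\{0,\pi\}$. Therefore $\Phi(\zeta+2\pi i/d)-2\pi i/d$ continues $\Phi$ along $[0,\infty)$, which is impossible. The claim is proved.

Let a continuous linear functional annihilate $\overline{\mathfrak g}$. Its value on the rotated field $y(e^{it}z)z\p_z$ is real analytic in $t$. All derivatives at $t=0$ vanish, because $\mathfrak g$ is invariant under $\operatorname{ad}X_a$. So the value is zero for all $t$, and the functional annihilates $\ell_n$ for $n\in\mathcal M$. By the Hahn--Banach theorem these $\ell_n$ lie in $\overline{\mathfrak g}$.

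Now use $[\ell_m,\ell_n]=(n-m)\ell_{m+n}$. A finite set $\mathcal M_0\subset\mathcal M\setminus\{0\}$ generates $d\ZZ$ as a semigroup. Given $n\in d\ZZ$ with $n\geqslant0$, choose $n_0\in\mathcal M$ with $n_0>\max\mathcal M_0$, and write $n-n_0$ as a sum of elements of $\mathcal M_0$. Add these to $n_0$ one at a time, the positive ones first. No partial sum equals the next summand, so $\ell_n\in\overline{\mathfrak g}$. The case $n<0$ is symmetric.
\end{proof}

Let $w_-$ end and $w_+$ begin with $a^M$. The sphere of $w_-w_+$ is the union of two discs $\Sigma_\pm\ni e_\pm$ which overlap in the collar, and $\Sigma_\pm$ depends only on $w_\pm$. Let $\phi$ be holomorphic and close to the identity on $e^{-2}<|z|<e^2$. We define the marked sphere $\Sigma(w_-,\phi,w_+)$ by gluing, near $|z|=1$, the point $z$ of $\Sigma_+$ to the point $\phi(z)$ of $\Sigma_-$.

\begin{lemma}\label{l:sew}
Let a polynomial $\mathcal P$ vanish at $A(w)$ for all words $w$ containing $a^{2M}$. Then $\mathcal P$ vanishes at $A(\Sigma(w_-,\phi,w_+))$ for all $w_\pm$ as above and all $\phi=\phi_{c_1}^{t_1}\circ\dots\circ\phi_{c_r}^{t_r}$, where $c_i\in\{a,\hat b\}$ and the $|t_i|$ are smaller than a constant depending on $r$ but not on $w_\pm$.
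\end{lemma}

\begin{proof}
We use induction on $r$. The case $r=0$ is the hypothesis. Write $\phi=\psi\circ\phi_c^t$, and let $Z_c:=e^{f_c}$. Use the coordinate $Z_-:=Z_c\circ\psi^{-1}$ on the collar of $\Sigma_-$, and $Z_+:=Z_c$ on that of $\Sigma_+$. For $\operatorname{Re}t>-1/2$, cut both discs at $|Z_\pm|=1$. Prolong the first one by the annulus $1\leqslant|Z_-|<e^{\operatorname{Re}t+1/2}$, and glue by $Z_-=e^tZ_+$. Call the result $\Sigma^t$.

For small $t$ we have $\Sigma^t=\Sigma(w_-,\phi,w_+)$. For $t=nm_c$, $n\in\NN$, the inserted annulus consists of $n$ periods of the double of the $c$-periodic domain. So $\Sigma^t=\Sigma(w_-,\psi,c^nw_+)$, and $\mathcal P(A(\Sigma^t))=0$ by the induction hypothesis.

Let $W$ be the global coordinate on $\Sigma^t$ with
\[
W=z_-+O(z_-^2)\ \text{ at }e_-,\qquad1/W=\varrho\,(z_++O(z_+^2))\ \text{ at }e_+ .
\]
A small change of $t$ amounts to a Beltrami coefficient which is supported in the gluing annulus and holomorphic in $t$. Normalized solutions of the Beltrami equation depend holomorphically on such a parameter \cite{AB}. So $\varrho$ and the Taylor coefficients of $W$ at $e_-$ and of $1/(\varrho W)$ at $e_+$ are holomorphic in $t$.

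These two functions are normalized and univalent on fixed discs $|z_\pm|<r_0$. Hence each Taylor coefficient is bounded in $t$. The discs are disjoint in $\Sigma^t$, so Koebe's theorem gives $|\varrho|\leqslant16/r_0^2$. In the basis $W^j$ the map $T_-$ is triangular with unit diagonal. Therefore the entries of $\varrho^JA(\Sigma^t)$ are polynomials in $\varrho$ and the Taylor coefficients. It follows that $\varrho^{J\deg\mathcal P}\mathcal P(A(\Sigma^t))$ is bounded and holomorphic in a half-plane. It vanishes on an arithmetic progression, which violates the Blaschke condition, so it vanishes identically.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:zero}]
Let $n_0$ be the minimum of $\sum_i\dim(A(w)L_i\cap L_i')$ over the words containing $a^{2M}$. It is attained at some $w=w_-w_+$ with $w_\pm$ as above. Suppose that $n_0>0$, and fix $i$ with $A(w)L_i\cap L_i'\neq0$. Then there is a non-constant $F$ on the sphere of $w$ with $T_-F\in L_i$ and $T_+F\in L_i'$.

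Let $Y\in\mathfrak g$. There are compositions $\phi_\e$ of a fixed number of flows, with times tending to zero, such that $\phi_\e=\mathrm{id}+\e Y+o(\e)$ locally uniformly on $\mathbb A$ as $\e\downarrow0$. Indeed, sums are realized by composition, and brackets by group commutators taken at $\sqrt\e$. Put $\Sigma^\e:=\Sigma(w_-,\phi_\e,w_+)$. By normal families, the normalized coordinates $W$ of $\Sigma^\e$ converge on both discs to that of $\Sigma^0$. In particular $A(\Sigma^\e)\to A(w)$.

The condition that the sum of the dimensions is at least $n_0$ is expressed by the vanishing of minors. By Lemma~\ref{l:sew} it holds for $A(\Sigma^\e)$. Each dimension is upper semicontinuous, so each is constant for small $\e$. Hence there are functions $F_\e$ on $\Sigma^\e$ with $T_-F_\e\in L_i$ and $T_+F_\e\in L_i'$, whose restrictions $F_\e^\pm$ to $\Sigma_\pm$ converge to $F$.

Since $L_i$ and $L_i'$ are isotropic, the residue theorem in $\Sigma_\pm$ gives $\oint_{|z|=1}F^\pm_\e\,dF=0$. We have $F_\e^+=F_\e^-\circ\phi_\e$. Subtracting the two identities and dividing by $\e$, we obtain in the limit
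\[
\oint_{|z|=1}(YF)\,dF=0 .
\]
This extends to $Y\in\overline{\mathfrak g}$. By Lemma~\ref{l:lie}, the square of $h:=zF'(z)$ has only odd Laurent coefficients. So $h(-z)=\lambda h(z)$ with a constant $\lambda=\pm i$. Applying this twice gives $h=-h$. Thus $F$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trans}(a)]
Let first $E=0$. To obtain words of equal length we consider $A^0(w):=A(a)^{-|w|}A(w)$. Proposition~\ref{p:zero} holds for $A^0$ as well. Indeed, $A(a)$ is diagonal and positive, so $A(a)^nL_i$ and $A(a)^nL_i'$ converge as $n\to\infty$. Choose $w$ for the limiting pairs. Since $A(a^nw)=A(w)A(a)^n$, we get $A^0(a^nw)L_i\cap L_i'=0$ for large $n$.

The pairs $(L,L')$ of complex Lagrangian subspaces form a projective variety of dimension $K$. We choose $w_1,\dots,w_{4K}$ successively, so that any $r$ of the conditions $A^0(w_i)L\cap L'\neq0$ define a subvariety of dimension at most $K-r$. For this it suffices to pick a point on each irreducible component of the subvarieties obtained so far, and to take the next word transversal at all these points. Then no pair satisfies $K+1$ of the conditions. Pad the words on the right with $a$'s to a common length $T$. The padded words have the matrices $A(a)^TA^0(w_i)$, so (a) holds at $E=0$.

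The triples $(E,L,L')$ with $|E|<R$ for which $A(w_i)L\cap L'\ne0$ for at least $K+1$ indices form an analytic set. By Remmert's proper mapping theorem, its projection to the disc $|E|<R$ is analytic. The projection omits $0$, so it is discrete. Let $\cE_R$ be its intersection with $[0,R-1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trans}(b)]
Let $\cS$ be the set of all limits of graphs of $A(p_n)$, where $p_n$ begins and ends with $a^n$. It is a non-empty compact set of Lagrangian relations in $\RR^{2J}\times\RR^{2J}$. For $\rho\in\cS$ put
\[
\mathcal N(\rho):=\{v\mid(v,0)\in\rho\},\qquad\mathcal U(\rho):=\{v\mid(0,v)\in\rho\}.
\]
These are isotropic subspaces of equal dimension. The relation $\rho$ is the pull-back of the graph of a symplectic isomorphism $\rho^0\colon\mathcal N^\perp/\mathcal N\to\mathcal U^\perp/\mathcal U$, where $\perp$ is the symplectic complement. Fix $\rho$ for which the dimension is maximal, and let $\mathcal N,\mathcal U$ be its subspaces. If the dimension is $J$, then $\rho=\mathcal N\times\mathcal U$ and we are done. Suppose that it is smaller.

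By maximality, the set $\cS'$ of those $\rho'\in\cS$ which have the same $\mathcal N$ and $\mathcal U$ is compact. Call $w$ \emph{regular} if $A(w)\mathcal U\cap\mathcal N=0$. We claim that
\begin{equation}\label{e:comp}
\rho\circ A(w)\circ\rho'\in\cS'\qquad\text{for regular $w$ and $\rho'\in\cS'$.}
\end{equation}
Let $p_n$ and $p_n'$ be words for $\rho$ and $\rho'$. By \eqref{e:mult}, $A(p_n'wp_n)=A(p_n)B_nA(p_n')$ with $B_n\to A(w)$. Take a bounded sequence $(v_n,v_n')$ in the graphs of these matrices. The intermediate vectors $A(p_n')v_n$ are bounded, since otherwise a normalized limit would be a non-zero $v\in\mathcal U$ with $A(w)v\in\mathcal N$. So every limit of the graphs is contained in the composition. Both are Lagrangian, hence they are equal, and the composition lies in $\cS$. Its two subspaces contain $\mathcal N$ and $\mathcal U$, so \eqref{e:comp} follows from maximality.

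Thus $(\rho\circ A(w)\circ\rho')^0=M_w\rho'^0$, with a symplectic automorphism $M_w$ of $\mathcal U^\perp/\mathcal U$ which does not depend on $\rho'$. Since $\cS'$ is compact, the $M_w$ generate a bounded semigroup. Its closure is a compact group, so it lies in a conjugate of the unitary group. It therefore preserves a complex Lagrangian subspace $L_0\neq0$ of the complexification of $\mathcal U^\perp/\mathcal U$. Let $L\supset\mathcal U$ and $L'\supset\mathcal N$ be the preimages of $L_0$ and $(\rho^0)^{-1}L_0$ in the complexifications of $\mathcal U^\perp$ and $\mathcal N^\perp$. They are Lagrangian subspaces of $\CC^{2J}$.

If $w$ is not regular, then $A(w)L\cap L'\neq0$. If $w$ is regular, take $v\in L'$ with non-zero class $[v]$, and let $v'$ represent $M_w\rho^0[v]\in L_0$. There is $v''$ with $(v,v'')\in\rho$ and $(A(w)v'',v')\in\rho$. Then $0\neq v''\in L$ and $A(w)v''\in L'$. So $A(w)L\cap L'\neq0$ for every word $w$, which contradicts (a).
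\end{proof}

\end{document}
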